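# A short proof of a polynomial bound for the Directed Grid Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Directed Grid Theorem of Kawarabayashi and Kreutzer, large directed treewidth forces a large cylindrical grid as a butterfly minor. Campos, Ibiapina, Lopes, Nogueira, and Sau recently showed that directed treewidth $O(k^{20\,031\,568})$ suffices for the grid of order $k$. Luo, Pan, and Zhao then lowered this to $O(k^{92}\log^{15}k)$ by a fixed point argument. We give a short and elementary proof of the theorem of Campos et al., with exponent $13\,933\,200$. It starts from a linked set on a path, and otherwise needs only Menger's Theorem, basic linear programming, and the Erdős–Szekeres Theorem.

**Keywords:** directed treewidth, cylindrical grid, Directed Grid Theorem, polynomial bound, linkages.

## 1 Introduction

Robertson and Seymour [14] proved that grid minors are the obstructions to small treewidth, and Chekuri and Chuzhoy [4] made the dependence polynomial. The analogue for the directed treewidth of Johnson, Robertson, Seymour, and Thomas [7] was established by Kawarabayashi and Kreutzer [8]. Hatzel, Kreutzer, Garlet Milani, and Muzi [6] organized its proof in three stages and obtained an elementary bound.

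The first polynomial bound, of degree $20\,031\,568$, is due to Campos, Ibiapina, Lopes, Nogueira, and Sau [1]. Luo, Pan, and Zhao [11] found a much shorter proof of the far better bound $O(k^{92}\log^{15}k)$. Their argument uses Kakutani's fixed point theorem, the Local Lemma, a routing theorem for uniform demands, a submodular selection of terminals, and a density argument with logarithmically many rounds.

**Our contribution.** We show that a polynomial bound needs none of these tools.

**Theorem 1.1.** *There is a function $f(k)=O(k^{13\,933\,200})$ such that, for every $k\ge2$, every digraph $D$ with $\operatorname{dtw}(D)\ge f(k)$ contains the cylindrical grid $G_k$ as a butterfly minor.*

This implies the main theorem of [1]. Our aim is simplicity, and the exponent does not compete with that of [11].

### 1.1 Corridors and the three stages

The proofs in [1, 6, 11] work with paths of well-linked sets. We use a weaker object, which we call a *corridor*. It consists of disjoint paths, the *tracks*, that run through a sequence of *cells*, and in each cell every track can reach every other one. A corridor is *good* if many disjoint paths lead from its end back to its beginning, and *closed* if these paths can be chosen outside it. Definition 3.2 gives the details.

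**Theorem 1.2 (Stage 1).** *For every $m\ge4$ there is a threshold $O(m^{23\,222})$ such that every digraph whose directed treewidth reaches it contains an $m$-good corridor.*

**Theorem 1.3 (Stage 2).** *For every $w\ge2$ there is $m=O(w^{50})$ such that every digraph with an $m$-good corridor contains a $w$-closed corridor.*

**Theorem 1.4 (Stage 3).** *For every $k\ge2$ there is $w=O(k^{12})$ such that every digraph with a $w$-closed corridor contains $G_k$ as a butterfly minor.*

### 1.2 What the proof uses

Apart from textbook results, we cite only Proposition 3.1, which is also the starting point of [1]. No lemma of [1] or [11] is assumed, but we borrow many ideas.

- The three stages are those of [6], and minimal linkages come from [8]. The alternative between dense and sparse pairs of linkages goes back to Reed and Wood [13].
- From [1] we take the overall plan of the first two stages. This includes ordering intersections by a time, common shortest paths, chains and their levels, anchoring, ears over light blocks (see also [3]), the slab, and sweeps.
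- Following just two labeled paths in Stage 3 is an idea of [11]. Randomly reserved paths, and time intervals read off from the interfaces of the clusters, also appear there.
- The alternative between many leaves and a long path of degree-two vertices is used for undirected grids in [4, 10]. Sliding tokens on a tree is classical [9]. The final closing of the grid follows Reed, Robertson, Seymour, and Thomas [12].

The simplification has three main sources. First, we prove the density theorem with one partition of time and one pigeonhole argument. Second, a single separation lemma, applied twice, carries Stage 1. It replaces the node systems, relays, and Mader's Theorem of [1], the fixed point of [11], and the Local Lemma in both. Third, in Stage 2 we only route through cells that contain no deleted vertex. Reachability then suffices, and we need neither the splices of [1] nor the uniform routing of [11].

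**Organization.** Section 2 sketches the proof, and Section 3 contains the definitions. Sections 4 and 5 develop the tools shared by the first two stages. The three stages occupy Sections 6–8, and Section 9 combines them.

## 2 An overview of the proof

Suppose that many paths of one linkage meet many paths of another, and that the vertices carry a time that is monotone along both. The density theorem then finds a corridor in their union. Such a time comes from the dual of a minimum-cost flow problem. Hence two linkages can either be rerouted so that they rarely meet, or they yield a corridor.

In Stage 1 we assume that the second outcome never occurs. We reroute once to obtain many disjoint cycles, and once more to join these cycles in the pattern of a toroidal grid.

In Stage 2 we compare the tracks of a good corridor with the paths that lead back. We find a new corridor that is entered along one of these families and avoids part of the other, and the avoided paths close it.

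In Stage 3 we move tokens between the tracks. Either many tracks lie side by side as in a planar grid, or any two tokens can be brought next to each other. In both cases we obtain a fence, which the closing paths turn into $G_k$.

## 3 Preliminaries

Digraphs are finite, and paths and cycles are directed. *Disjoint* means vertex-disjoint. A *linkage* is a set of disjoint paths, and its *order* is their number. We identify a linkage with the union of its paths when convenient. We use Menger's Theorem in this form: $D$ has an $X$–$Y$ linkage of order $w$ if $D-Z$ has an $X$–$Y$ walk for every set $Z$ of fewer than $w$ vertices.

The *density* of two linkages $\mathcal P,\mathcal Q$ *in* a vertex set $W$ is the fraction of the pairs in $\mathcal P\times\mathcal Q$ that have a common vertex in $W$. If $W$ is not mentioned, then $W=V(D)$.

The *cylindrical grid* $G_k$ consists of disjoint cycles $v_{i,1}v_{i,2}\dots v_{i,2k}v_{i,1}$ for $i\in[k]$, the paths $v_{1,j}\dots v_{k,j}$ for odd $j$, and the paths $v_{k,j}\dots v_{1,j}$ for even $j$. A *butterfly minor* is obtained from a subgraph by repeatedly contracting an arc that is the only arc leaving its tail or the only arc entering its head.

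A set $A\subseteq V(D)$ is *linked* if, for all disjoint $X,Y\subseteq A$ of equal size, $D$ has an $X$–$Y$ linkage of order $|X|$. Directed treewidth [7] enters only through the following result.

**Proposition 3.1** ([2, Theorems 2.17 and 2.23]; see also [8, Lemmas 4.3 and 4.4]). *There is a constant $c$ such that, for every $n\ge2$, every digraph of directed treewidth at least $cn^2$ has a path that contains a linked set of $n$ vertices.*

**Definition 3.2 (Corridors).** A *corridor* of *width* $n$ and *length* $\ell\ge2$ in $D$ is a subgraph $C$, with a partition of $V(C)$ into *cells* $V_1,\dots,V_\ell$ and a linkage of $n$ paths in $C$ from $V_1$ to $V_\ell$, the *tracks*, such that:

- **(C1)** every arc of $C$ between different cells lies on a track and goes from some $V_i$ to $V_{i+1}$;
- **(C2)** for every $i$ and all tracks $T,T'$, there is a path in $C[V_i]$ from a vertex of $T$ to a vertex of $T'$.

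The starts of the tracks are the *entrances*, and their ends are the *exits*. A *return* is a linkage in $D$ from exits to entrances. It is *external* if its paths meet $C$ only in their ends. The corridor is *$w$-good* if its width and length are at least $w$ and it has a return of order $w$. It is *$w$-closed* if moreover this return can be chosen external.

Any run of at least two consecutive cells is again a corridor, which we call a *section*. A corridor $C$ is *attached* to a linkage $\mathcal P$ if each entrance is the first vertex in $C$ of some path of $\mathcal P$, and each exit is the last vertex in $C$ of some path of $\mathcal P$.

**Observation 3.3.** *A corridor $C$ has an external return of order $w$ if, for every set $Z$ of fewer than $w$ vertices, $D-Z$ has a walk from an exit to an entrance that visits $C$ only at its two ends.*

Indeed, apply Menger's Theorem in the union of these walks.

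## 4 Minimal linkages and time

In this section we derive the times that we need from linear-programming duality (see [15] for background).

Let $c\ge0$ be a cost function on the arcs of a digraph, and let $X_a,Y_a$ be vertex sets for $a\in[q]$. A *flow of value $g$* assigns, for each $a$, non-negative weights of total $g$ to the $X_a$–$Y_a$ paths, so that the total weight through each vertex, summed over all $a$, is at most $q$. Its *cost* is the weighted sum of the costs of the paths.

**Lemma 4.1.** *Fix a flow of value $g$ and minimum cost. There are real functions $\lambda\ge0$ and $\varphi_1,\dots,\varphi_q$ on the vertices such that $\lambda$ vanishes outside the paths of positive weight, and*
$$\varphi_a(v)-\varphi_a(u)\le c(uv)+\lambda(v)$$
*for every arc $uv$ and every $a$, with equality if $uv$ lies on a path of positive weight for $a$.*

*Proof.* Let $\lambda(v)$ be the optimal dual variable of the constraint at $v$. Define the length of a path as its cost plus the sum of $\lambda$ over its vertices. By complementary slackness, $\lambda$ vanishes as claimed, and every path of positive weight for $a$ is a shortest $X_a$–$Y_a$ path. Let $\varphi_a(v)$ be the least length of a path from $X_a$ to $v$. If there is no such path, use one constant that exceeds all the finite values. The inequality is the triangle inequality, and equality holds along shortest paths. ∎

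A linkage $\mathcal R$ is *$H$-minimal*, for a subgraph $H$, if no linkage in $\mathcal R\cup H$ with the same set of starts and the same set of ends has fewer arcs outside $H$. Given a function $t$ on the vertices, an arc $uv$ *climbs* $\theta$ if $t(u)\le\theta<t(v)$. A *level* of $t$ is a set of the form $\{t=\theta\}$.

**Lemma 4.2.** *If $\mathcal R$ is $H$-minimal, then there is an integer function $t$ on the vertices of $\mathcal R\cup H$ such that:*

1. *$t$ is non-decreasing along $\mathcal R$, and it strictly increases along the arcs of $\mathcal R$ outside $H$;*
2. *for every $\theta$, some set $X_\theta$ of at most $|\mathcal R|$ vertices contains the head of every arc of $H$ that climbs $\theta$.*

*Proof.* Work in $\mathcal R\cup H$ with $q=1$, with cost $0$ on $H$ and cost $1$ elsewhere. By the integrality of minimum-cost flows, $\mathcal R$ is a cheapest flow of value $|\mathcal R|$ from its starts to its ends. Let $t=\varphi_1$ be as in Lemma 4.1. Then (1) holds.

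Let $X_\theta$ consist of the first vertex with $t>\theta$ of each path of $\mathcal R$ that has one. Suppose that an arc $uv$ of $H$ climbs $\theta$. Then $\lambda(v)\ge t(v)-t(u)>0$, so $v$ lies on $\mathcal R$. If $v$ has a predecessor $v'$ on $\mathcal R$, then $t(v')\le t(v)-\lambda(v)\le t(u)\le\theta$. Hence $v\in X_\theta$. Finally, replace the values of $t$ by their ranks to make them integers. ∎

## 5 Chains and the density theorem

In this section we build a corridor from two linkages that meet densely. A path *traverses* disjoint sets $W_1,\dots,W_K$ if it lies in their union and the index of its current set never decreases.

### 5.1 Chains

**Lemma 5.1.** *Let $s\ge2$ and $K,x\ge1$ be integers, let $n_0=16K^2x^2s^4$, and let $b\ge2sxn_0$. Let $W_1,\dots,W_K$ be disjoint vertex sets (windows), traversed by $n_0$ disjoint paths (lines). For each $i$, let $\mathcal B_i$ be a linkage of at most $b$ paths (crossers) inside $W_i$. Suppose that every line meets at least $b/x$ crossers in each of at least $s+2$ windows.*

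*Then the union of the lines and crossers contains a corridor of width and length $s$. For some $i<i'$, it lies in $W_i\cup\dots\cup W_{i'}$, its entrances are first vertices of lines in $W_i$, and its exits are last vertices of lines in $W_{i'}$.*

*Proof.* Each crosser orders the lines that it meets by first contact. An ordered pair $(L,L')$ of lines is *rare* in $W_i$ if fewer than $s$ crossers of $\mathcal B_i$ meet $L$ before $L'$. The *chain* of $Q\in\mathcal B_i$ is its ordered list of lines, after we remove every $L$ that forms a rare pair $(L,L')$ with a later line $L'$ of the list. In each window, a given line is removed from at most $sn_0\le b/(2x)$ lists.

A *sequence* is a list $U_1,\dots,U_j$ of sets of $s$ lines, together with indices $i_1<\dots<i_{j-1}$, such that, for each $h<j$, some chain in $W_{i_h}$ contains $U_h\cup U_{h+1}$ and lists all of $U_h$ before all of $U_{h+1}$.

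We claim that some sequence has $s+1$ sets. Suppose not. Let $L$ lie in the chain of $Q\in\mathcal B_i$. Its *height* there is the largest number of sets in a sequence whose indices are less than $i$ and whose last set lies in this chain before $L$. The height is $0$ if there is no such sequence. Thus heights lie in $\{0,\dots,s\}$.

Let $Q\in\mathcal B_i$ and $Q'\in\mathcal B_{i'}$ with $i<i'$. For each $j$, at most $s$ lines have height $j$ in both chains. Indeed, given $s+1$ such lines, let $L'$ be the last of them in the chain of $Q'$, and let $U$ be the set of the others. Take the sequence that witnesses the height of the first line of $U$ in the chain of $Q$, and append $U$ to it. (If $j=0$, take $U$ alone.) This shows that $L'$ has height at least $j+1$ in the chain of $Q'$, a contradiction.

Now choose a crosser from each non-empty $\mathcal B_i$, independently and uniformly. Count the triples formed by a line and two chosen crossers in whose chains it has the same height. By the last paragraph, there are at most $\binom K2s(s+1)$ triples. On the other hand, every line has $s+2$ windows in each of which it takes some height with probability at least $1/(2x(s+1))$, and two of these heights agree. So the expected number of triples is at least $n_0/(2x(s+1))^2$. This gives $n_0<2K^2x^2s(s+1)^3\le n_0$, and the claim follows.

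Fix a sequence with $s+1$ sets. For $h\in[s]$, let $C_h$ be the union of $\mathcal B_{i_h}$ and of the parts in $W_{i_h}$ of the lines of $U_h\cup U_{h+1}$. If $h<s$, prolong the parts of the lines of $U_{h+1}$ up to their last vertices before $W_{i_{h+1}}$. The digraphs $C_h$ are disjoint. Call the first vertices of the parts from $U_h$ the *inputs* of $C_h$, and the last vertices of the parts from $U_{h+1}$ its *outputs*. Arcs of lines match the outputs of $C_h$ to the inputs of $C_{h+1}$.

No pair in $U_h\times U_{h+1}$ is rare in $W_{i_h}$, so every input of $C_h$ reaches every output. Moreover, any set of fewer than $s$ vertices misses some $L\in U_h$, some $L'\in U_{h+1}$, and some crosser that meets $L$ before $L'$. By Menger's Theorem, $C_h$ has $s$ disjoint paths from its inputs to its outputs. Joined by the matching arcs, these paths are the tracks of the required corridor, whose cells are the sets $V(C_h)$. ∎

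### 5.2 The density theorem

For integers $d\ge s\ge10$, put
$$\nu(s,d)=(20sd)^{-2},\qquad N(s,d)=10^{17}s^{15}d^8 .$$

**Theorem 5.2 (The density theorem).** *Let $\nu=\nu(s,d)$. Let $\mathcal P$ and $\mathcal Q$ be linkages of order at least $N(s,d)$ and density at least $1/d$. Let $t$ be a real function on their vertices such that:*

- **(T1)** *$t$ is non-decreasing along $\mathcal P$;*
- **(T2)** *either $t$ is non-decreasing along $\mathcal Q$, or, for every $\theta$, at most $\nu^2|\mathcal Q|$ paths of $\mathcal Q$ have an arc that climbs $\theta$;*
- **(T3)** *the density in each level of $t$ is at most $\nu$.*

*Then $\mathcal P\cup\mathcal Q$ contains a corridor of width and length $s$ that is attached to one of the two linkages and disjoint from $s$ paths of the other.*

*Proof.* Let $K=100s^2d$, so that $K\nu=1/(4d)$. Put $\theta_0=-\infty$. For $i\in[K]$, let $\theta_i$ be least such that the density in the window $W_i=\{\theta_{i-1}<t\le\theta_i\}$ is at least $\nu$. By (T3), this density is less than $2\nu$. Since $2K\nu+\nu\le1/d$, all $K$ windows exist.

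In the second case of (T2), discard the paths of $\mathcal Q$ that climb some $\theta_i$. There are at most $K\nu^2|\mathcal Q|\le\nu|\mathcal Q|/2$ of them. Now the density in each window lies between $\nu/2$ and $4\nu$. Every path meets the union of the windows in a subpath, if at all. Within each linkage, these subpaths all traverse the windows in increasing order, or all in decreasing order. From here on, the two linkages play symmetric roles.

A path is *active* in $W_i$ if it meets there at least a fraction $\nu/8$ of the other linkage. Let $\alpha_i$ and $\beta_i$ be the fractions of $\mathcal P$ and of $\mathcal Q$ that are active in $W_i$. Pairs with an inactive member contribute at most $\nu/4$ to the density in $W_i$. Hence $\alpha_i\beta_i\ge\nu/4$, and
$$\sum_{i=1}^K(\alpha_i+\beta_i)\ge K\sqrt\nu=5s .$$
So in one of the linkages, say $\mathcal A$, the average path is active in at least $5s/2\ge2(s+2)+1$ windows. Let $\mathcal B$ be the other linkage.

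Choose a set $\mathcal Y$ of $s$ paths of $\mathcal B$ uniformly at random. A window is *blocked* for a path of $\mathcal A$ if the path meets $\mathcal Y$ in it. In expectation, the average path has at most $4sK\nu\le1$ blocked windows. Fix a set $\mathcal Y$ that achieves this bound.

Call a path of $\mathcal A$ *useful* if it is active in $s+2$ windows of some interval of unblocked windows. A path that is not useful and has $j$ blocked windows is active in at most $(j+1)(s+2)$ windows. Such paths therefore contribute at most $2(s+2)$ to the average number of active windows, and so at least $|\mathcal A|/K$ paths are useful.

We apply Lemma 5.1 with $x=8/\nu$ and $b=|\mathcal B|$, numbering the windows in the direction of $\mathcal A$. The lines are the parts of $n_0$ useful paths in their intervals. The crossers are the non-empty parts of the paths of $\mathcal B\setminus\mathcal Y$ in the windows. The sizes suffice, since $Kn_0\le2sxn_0\le N(s,d)/2$. The resulting corridor avoids $\mathcal Y$, and the last sentence of Lemma 5.1 shows that it is attached to $\mathcal A$. ∎

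**Corollary 5.3.** *Let $\mathcal F$ be a linkage, and let $\mathcal R$ be an $\mathcal F$-minimal linkage. Let $\mathcal P$ and $\mathcal Q$ consist of subpaths of distinct paths of $\mathcal R$ and of $\mathcal F$, respectively. If $|\mathcal P|\ge N(s,d)$, $|\mathcal Q|\ge|\mathcal R|/\nu(s,d)^2$, and their density is at least $1/d$, then the conclusion of Theorem 5.2 holds.*

*Proof.* The function of Lemma 4.2 satisfies (T1) and (T2). Inside a level, a path of $\mathcal P$ uses only arcs of $\mathcal F$, so it meets at most one path of $\mathcal Q$ there. This gives (T3). ∎

## 6 Stage 1: a good corridor

In this section we prove Theorem 1.2. Let $s=3m$, and let $A$ be a linked set of $D$. **Throughout the section we assume that $D$ has no $m$-good corridor.**

### 6.1 Anchored linkages and the separation lemma

A linkage $\mathcal L$ is *anchored* if $D$ has a linkage of order $|\mathcal L|$ from $A$ to the starts of $\mathcal L$, and one from the ends of $\mathcal L$ to $A$. Subpaths of disjoint $A$–$A$ walks, one from each walk, form an anchored linkage. So does any linkage from starts to ends of an anchored linkage.

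**Lemma 6.1.** *No corridor of width and length $s$ is attached to an anchored linkage.*

*Proof.* Suppose that there is one, and let $|Z|<m$. From each exit, follow the anchored linkage and then the linkage to $A$. These $3m$ walks have distinct ends, and at most $2|Z|$ of them meet $Z$. So the exits reach $|Z|+1$ vertices of $A$ in $D-Z$. Likewise, $|Z|+1$ vertices of $A$ reach entrances in $D-Z$. These two sets intersect or are joined by $|Z|+1$ disjoint paths. Either way, an exit reaches an entrance in $D-Z$. By Menger's Theorem the corridor is $m$-good, a contradiction. ∎

**Lemma 6.2.** *Let $d\ge s$. Let $X,Y\subseteq A$ be disjoint sets of the same size $r\ge N(s,d)$, and let $\mathcal Q$ be an anchored linkage of order at least $r/\nu(s,d)^2$. Then some $X$–$Y$ linkage of order $r$ has density less than $1/d$ with $\mathcal Q$.*

*Proof.* Take an $X$–$Y$ linkage of order $r$ with the fewest arcs outside $\mathcal Q$. It is anchored and $\mathcal Q$-minimal, so the claim follows from Corollary 5.3 and Lemma 6.1. ∎

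For an integer $q$ with $q^2\ge s$, let $e=1/\nu(s,q^2)$ and
$$g(q)=q\,e\,N(s,e)=O(s^{33}q^{37}).$$
For a vertex set $U$, a *$U$-path* has two distinct ends in $U$ and no inner vertex in $U$.

**Lemma 6.3 (The separation lemma).** *Let $\mathcal L_1,\dots,\mathcal L_q$ be linkages of $U$-paths, each of order $g(q)$. Suppose that each $\mathcal L_a$ consists of subpaths of distinct paths of some $A$–$A$ linkage. Then there are internally disjoint $U$-paths $P_1,\dots,P_q$ such that $P_a$ leads from a start of $\mathcal L_a$ to an end of $\mathcal L_a$.*

*Proof.* If some path of $\mathcal L_a$ is a single arc, take it as $P_a$ and forget the index $a$. In the other linkages, delete the two ends of every path. The shortened linkages are anchored, and their union $D'$ avoids $U$. Let $X_a$ and $Y_a$ be their sets of starts and ends. It suffices to find disjoint paths in $D'$, one from $X_a$ to $Y_a$ for each $a$, since we can then restore an arc at each end.

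The shortened linkages form a flow of value $g(q)$ in $D'$. Give every arc cost $1$, and apply Lemma 4.1 to a cheapest such flow. Fewer than $g(q)/q$ vertices cannot meet all the paths of positive weight for $a$. So the union of these paths contains an $X_a$–$Y_a$ linkage $\mathcal G_a$ of order $e\,N(s,e)$. This linkage is anchored.

If all pairs $\mathcal G_a,\mathcal G_b$ with $a\neq b$ have density less than $1/q^2$, choose a random path from each $\mathcal G_a$. By the union bound, the chosen paths are disjoint with positive probability, and we are done.

Suppose then that $\mathcal G_a$ and $\mathcal G_b$ have density at least $1/q^2$, and let $t=\varphi_a-\varphi_b$. By Lemma 4.1, $t$ is non-decreasing along $\mathcal G_a$ and non-increasing along $\mathcal G_b$. If the density in every level is at most $1/e$, then Theorem 5.2 applies with $d=q^2$.

Otherwise, take a level with density more than $1/e$. The non-empty parts in this level of the paths of $\mathcal G_a$ and of $\mathcal G_b$ form two linkages of order at least $N(s,e)$ and density at least $1/e$. The function $\varphi_a$ strictly increases along both, because $\varphi_a-\varphi_b$ is constant on the level. After breaking its ties, we can use it as the time in Theorem 5.2 with $d=e$.

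In both cases we obtain a corridor of width and length $s$ attached to $\mathcal G_a$ or to $\mathcal G_b$, contrary to Lemma 6.1. ∎

### 6.2 Proof of Theorem 1.2

Let
$$\begin{aligned}
g_2&=g(2m^2)=O(m^{107}), & n&=2+2g_2/\nu(s,4m^4)^2=O(m^{127}),\\
g_1&=g(n)=O(m^{4732}), & M&=g_1/\nu(s,4n^2)^2=O(m^{5752}).
\end{aligned}$$
By Proposition 3.1, directed treewidth $O(m^{23\,222})$ lets us assume that $A$ lies on a path and that
$$|A|=(M+1)(4g_1+2Mg_2)=O(m^{11\,611}).$$

**Part 1: disjoint cycles.** Divide the vertices of $A$ along the path among disjoint subpaths $J_0,\dots,J_M$, the *segments*. Each segment contains, in this order, $2g_1$ vertices of $A$, then $M$ disjoint subpaths (*blocks*) with $2g_2$ vertices of $A$ each, and then $2g_1$ further vertices of $A$. All segments and blocks start and end in $A$.

For each $x$, the blocks of $J_x$ and the other segments form an anchored linkage of order $2M$. Lemma 6.2 gives a linkage $\mathcal R_x$ from the last $2g_1$ to the first $2g_1$ vertices of $A$ on $J_x$ whose density with it is less than $1/(4n^2)$. So a random block of $J_x$ meets an expected fraction less than $1/(2n^2)$ of $\mathcal R_x$, and the same holds for a random other segment.

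Choose $n$ distinct segments at random, and a random block $B_x$ in each chosen segment $J_x$. Sum, over the chosen $x$, the fraction of $\mathcal R_x$ that meets $B_x$ or another chosen segment. The expected sum is less than $1/2$. Hence, for some choice, each of these linkages $\mathcal R_x$ has $g_1$ paths that avoid $B_x$ and the other chosen segments.

Let $U$ be the vertex set of the chosen segments. Each of these $g_1$ paths contains a $U$-path that leaves $J_x$ after $B_x$ and returns to $J_x$ before $B_x$. By Lemma 6.3, there are internally disjoint $U$-paths of this kind, one for each chosen segment. With the segments, they form $n$ disjoint cycles, each of which contains a block and hence $2g_2$ vertices of $A$.

**Part 2: a toroidal grid.** Deleting one arc from each cycle gives an anchored linkage. So, for any two of the cycles $C,C'$, Lemma 6.2 gives a linkage $\mathcal R_{CC'}$ of order $2g_2$ from $A\cap V(C)$ to $A\cap V(C')$ whose density with the other $n-2$ cycles is less than $1/(4m^4)$.

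Consider the digraph on $[m]\times[m]$ with the $2m^2$ arcs $(i,j)\to(i+1,j)$ and $(i,j)\to(i,j+1)$, where indices are taken modulo $m$. Assign distinct random cycles $C_{i,j}$ to its vertices. Sum, over its arcs, the fraction of the corresponding linkage that meets a third assigned cycle. The expected sum is less than $2m^2\cdot m^2/(4m^4)=1/2$. So, for some assignment, each of these linkages has $g_2$ paths that meet no third assigned cycle. Now let $U$ be the vertex set of the assigned cycles. We shorten these paths to $U$-paths between their two cycles and apply Lemma 6.3. This realizes all $2m^2$ arcs by internally disjoint $U$-paths.

For each $i$, the paths of the arcs $(i,j)\to(i,j+1)$ combine with parts of the cycles $C_{i,j}$ into one cycle. Removing from it the arcs and inner vertices of the path of $(i,m)\to(i,1)$ leaves a path, which we take as the $i$th track. Let the $j$th cell consist of $C_{1,j},\dots,C_{m,j}$, the paths between them, and, if $j<m$, the inner vertices of the paths from them to the cycles $C_{i,j+1}$. The cycles of a cell and the paths between them form a strongly connected digraph, so we have a corridor. The $m$ removed paths form a return. Thus the corridor is $m$-good, contrary to our assumption. ∎

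## 7 Stage 2: closing a good corridor

In this section we prove Theorem 1.3. Let $s=5w$, and put
$$\begin{gathered}
K=128s^2,\quad x=64s,\quad n_0=16K^2x^2s^4,\quad b=2sxn_0,\quad h=32sn_0,\\
r=N(s,16s)+2h+4w,\qquad y=2(3K+7)r,\\
m=(3K+7)(y+1)(bh+2)+r/\nu(s,16s)^2 .
\end{gathered}$$
Then $bh$ and $r$ are $O(w^{23})$, and $y=O(w^{25})$, so $m=O(w^{50})$.

Let $H$ be an $m$-good corridor in $D$ with set of tracks $\mathcal F$, and suppose that $D$ has no $w$-closed corridor. We may delete from $H$ every vertex that lies on no walk inside its cell from a track to a track. Then (C2) gives:

> **(∗)** In any section, every vertex outside the first and last cells is reachable from every entrance and reaches every exit.

Choose a return $\mathcal R$ of order $r$ with the fewest arcs outside $H$ and, subject to this, the fewest arcs outside $\mathcal F$. It is $H$-minimal. It is also $\mathcal F$-minimal, since rerouting in $\mathcal R\cup\mathcal F$ adds no arc outside $H$. Let $t$ and the sets $X_\theta$ be given by Lemma 4.2 for $\mathcal R$ and $H$.

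### 7.1 The slab

A path *bypasses* a section $B$ if it avoids $B$, or if its first vertex in $B$ is an entrance of $B$.

**Claim 7.1.** *Every section $B$ of length at least $w$ is bypassed by fewer than $2w$ paths of $\mathcal R$.*

*Proof.* Each bypassing path $R$ gives a walk as follows. Go from an exit of $B$ along a track to the start of $R$. Follow $R$, and then if necessary the track that starts at its end, until the walk first returns to $B$. This happens at an entrance of $B$. Every vertex lies on at most two of these walks. If there were $2w$ of them, then $B$ would be $w$-closed by Observation 3.3. ∎

Divide $H$ into consecutive sections $H_0,\dots,H_{3K+6}$, each of length at least $(y+1)(bh+2)$. Let the integer $\sigma_j$ be a median of $t$ on the entrances of $H_j$. Let $X$ be the union of all the sets $X_{\sigma_j}$ and $X_{\sigma_j-1}$, so that $|X|\le y$. More than half of the tracks avoid $X$, and we call them *clean*.

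Each $H_j$ has $bh+2$ consecutive cells that avoid $X$. Let $B_j$ be the section formed by the middle $bh$ of them, and let $v\in V(B_j)$ with $j\le3K+5$. By (∗) and the choice of the medians, $H-X$ has a walk to $v$ from an entrance of $H_j$ with $t\le\sigma_j$. It also has a walk from $v$ to an entrance of $H_{j+1}$ with $t\ge\sigma_{j+1}$. No arc of $H-X$ climbs $\sigma_j$ or $\sigma_{j+1}-1$. Hence
$$\sigma_{j+1}\le t(v)\le\sigma_j\qquad\text{for all }v\in V(B_j).$$

Moreover, $\sigma_{j+2}<\sigma_j$ for $j\le 3K+4$. Otherwise $B_j$ and $B_{j+1}$ lie in one level. Inside a level, a path of $\mathcal R$ uses only arcs of $H$. So if it meets both sections, then by (C1) its first vertex in $B_{j+1}$ is an entrance. Thus all $r\ge4w$ paths bypass $B_j$ or $B_{j+1}$, contrary to Claim 7.1.

It follows that, for $0\le i\le K+1$, the section $B_{3i}$ lies in the window
$$W_i=\{\sigma_{3i+3}<t\le\sigma_{3i}\}.$$
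The *slab* is $W_1\cup\dots\cup W_K$. Let $\mathcal P$ and $\mathcal Q$ consist of the non-empty parts in the slab of the paths of $\mathcal R$ and of the clean tracks, respectively. These parts are subpaths. Those in $\mathcal P$ traverse $W_K,\dots,W_1$, and those in $\mathcal Q$ traverse $W_1,\dots,W_K$. We have $|\mathcal Q|\ge m-y\ge r/\nu(s,16s)^2$, and $|\mathcal P|\ge r-2w$ by Claim 7.1.

### 7.2 A new corridor in the slab

**Claim 7.2.** *The slab contains a corridor $C$ of width and length $s$ that is attached to one of $\mathcal P,\mathcal Q$ and disjoint from $s$ paths of the other.*

*Proof.* If $\mathcal P$ and $\mathcal Q$ have density at least $1/(16s)$, this is Corollary 5.3. Otherwise, by averaging, some $2h$ paths of $\mathcal P$ and $2h$ paths of $\mathcal Q$ have density less than $1/(16s)$. Put $u=h/(4s)$. By Markov's inequality, these contain sets $\mathcal P'$ and $\mathcal Q'$ of $h$ paths each, such that every path of either set meets at most $u$ paths of the other.

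By (C2), any $h$ consecutive cells of $B_{3i}$, where $i\in[K]$, contain a path that meets all of $\mathcal Q'$: it changes to a new track in each cell. So $B_{3i}$ contains $b$ disjoint such paths. Stop each of them as soon as it has met $u$ paths of $\mathcal P'$ or $u$ paths of $\mathcal Q'$, and call the result a *sweep*. We can write $\{\mathcal P',\mathcal Q'\}=\{\mathcal A,\mathcal B\}$ so that at least $Kb/2$ sweeps meet $u$ paths of $\mathcal A$.

Choose a random set $\mathcal Y$ of $s$ paths of $\mathcal B$, and discard every sweep and every path of $\mathcal A$ that meets $\mathcal Y$. Each is discarded with probability at most $su/h=1/4$. So, for some $\mathcal Y$, at least $Kbu/4=Kbh/(16s)$ meeting pairs of a sweep and a path of $\mathcal A$ remain.

Call a remaining path of $\mathcal A$ *useful* if it meets at least $b/x$ remaining sweeps in each of $s+2$ windows. A useful path lies in at most $Kb$ of the remaining pairs. Any other path lies in at most $(s+1)b+Kb/x\le Kb/(32s)$ of them. Hence at least $h/(32s)=n_0$ paths are useful. Lemma 5.1, with these paths as lines and the remaining sweeps as crossers, gives a corridor that is attached to $\mathcal A$ and avoids $\mathcal Y$. ∎

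### 7.3 The way back

We finish the proof of Theorem 1.3 by checking the condition of Observation 3.3 for $C$. Let $|Z|<w$. Since $bh\ge w(w+2)$, each of $B_0$ and $B_{3K+3}$ contains a section of length $w+2$ that avoids $Z$. Let $B'$ and $B''$ be these two sections without their first and last cells.

Call a clean track *usable* if it avoids $Z$. Call a path of $\mathcal R$ *usable* if it avoids $Z$ and meets both $B'$ and $B''$. Any $s=5w$ clean tracks include a usable one. By Claim 7.1, so do any $s$ paths of $\mathcal R$.

Let $R\in\mathcal R$ and a track $T$ be usable and meet the slab. The path $R$ meets $B''$ before the slab and $B'$ after it. The track $T$ passes through $B_0$ before the slab and through $B_{3K+3}$ after it. By (∗), we can change from $R$ to $T$ inside $B_0-Z$, and from $T$ to $R$ inside $B_{3K+3}-Z$. So, after leaving the slab along either of $R$ and $T$, we can walk outside the slab, avoiding $Z$, to the vertex at which the other one enters the slab.

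Now choose usable paths $P_1,P_2,P_3$ such that the last vertex of $P_1$ in $C$ is an exit, the first vertex of $P_3$ in $C$ is an entrance, and $P_2$ belongs to the other family and avoids $C$. Follow $P_1$ from the exit until it leaves the slab, change to $P_2$ and cross the slab, and then change to $P_3$ and follow it to the entrance. This walk avoids $Z$ and visits $C$ only at its ends. Hence $C$ is $w$-closed, a contradiction. ∎

## 8 Stage 3: a grid in a closed corridor

In this section we prove Theorem 1.4. Put
$$p=4k^2,\qquad \mu=(3k+1)p,\qquad z=12kp^2 .$$

A *fence* consists of disjoint paths $P_1,\dots,P_p$ (*rows*) and disjoint paths $Q_1,\dots,Q_{6k}$ (*columns*) with the following properties. Each $P_a\cap Q_j$ is a non-empty path. Each row meets the columns in the order of their indices. The column $Q_j$ meets the rows in increasing order if $j$ is odd, and in decreasing order if $j$ is even.

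### 8.1 Finding a fence

We recall a standard fact about undirected graphs.

**Lemma 8.1.** *A connected simple graph with at least $2p(2\mu+7)$ vertices has a spanning tree with more than $p$ leaves, or a path of $2\mu+1$ vertices that all have degree $2$ in the graph.*

*Proof.* Take a spanning tree with the most leaves. If it has at most $p$ leaves, then it is a union of fewer than $2p$ paths whose inner vertices have degree $2$ in the tree. One of them has at least $2\mu+7$ vertices. Remove three vertices from each of its ends.

Suppose that a remaining vertex $u$ has an edge $uv$ outside the tree. The tree path from $u$ to $v$ begins $u,u',u''$, where $u'$ and $u''$ have degree $2$ in the tree. Replace $u'u''$ by $uv$. If $v=u''$, we gain the leaf $u'$ and lose none. Otherwise we gain two leaves and lose at most one. Both cases contradict the choice of the tree. ∎

A *hop* in a cell of a corridor is a path in this cell from one track to another with no inner vertex on a track. By (C2), the hops of each cell define a strongly connected digraph on the set of tracks. The *hop graph* of a section is the simple undirected graph on the tracks in which two tracks are adjacent if some cell of the section has a hop between them.

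We build $p$ disjoint rows through a corridor from left to right. Between cells, they occupy $p$ distinct tracks. The following two steps are available.

- **(S1)** In one cell, all rows stay on their tracks, except that one of them may take a hop to an unoccupied track.
- **(S2)** In $p$ cells, the rows move from the occupied set $X$ to any prescribed set $Y$ of $p$ tracks, by some bijection that we do not control.

Step (S2) follows from Menger's Theorem, since fewer than $p$ vertices miss a track of $X$, a track of $Y$, and one of the $p$ cells.

**Lemma 8.2.** *Every corridor of width at least $2p(2\mu+7)$ and length at least $6kp\,(p^2(p+z)+1)$ contains a fence whose rows lead from entrances to exits.*

*Proof.* By Lemma 8.1, one of the following cases holds.

**Case 1: the hop graph of some section of length $z$ has a path $T_{-\mu},\dots,T_\mu$ of vertices of degree $2$.** In each cell of this section, hops lead from $T_0$ to $T_\mu$. A shortest such route begins with $T_0,T_1,\dots,T_\mu$ or with $T_0,T_{-1},\dots,T_{-\mu}$. By symmetry, we may assume that at least $z/2$ cells have hops from $T_i$ to $T_{i+1}$ for all $0\le i<\mu$. We use one hop in each of these cells in turn.

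Start the rows on $T_1,\dots,T_p$, and perform the following round $3k$ times. Suppose that each $P_a$ is on $T_{c+a}$. First keep the rows in place, and build an odd column from $p-1$ successive hops from $T_{c+1}$ up to $T_{c+p}$, joined along the tracks. Then move $P_p,\dots,P_1$, one after the other, up by $p$ tracks. The rows visit $T_{c+p}$ in decreasing order. So the part of $T_{c+p}$ from the departure of $P_p$ to the arrival of $P_1$ is an even column.

The rounds use at most $3k\cdot2p^2=z/2$ hops and no track beyond $T_\mu$. The columns occupy successive disjoint ranges of cells, so we have a fence.

**Case 2: the hop graph of every section of length $z$ has a spanning tree with more than $p$ leaves.** Fix $a\ne a'$. We claim that, from any position of the rows, we can use the next $p^2(p+z)$ cells to bring $P_a$ and $P_{a'}$ to any prescribed ordered pair of distinct tracks.

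For a set $X$ of $p$ tracks, let $F_\tau(X)$ be the set of pairs $(T,T')$ such that, after $\tau$ further cells, the rows can occupy $X$ with $P_a$ on $T$ and $P_{a'}$ on $T'$. Let $\phi(\tau)=\max_X|F_\tau(X)|$. By (S1), we have $F_\tau(X)\subseteq F_{\tau+1}(X)$. By (S2), we have $|F_{\tau+p}(Y)|\ge \phi(\tau)$ for every $Y$, because a fixed bijection maps distinct pairs to distinct pairs.

Since $1\le \phi<p^2$, there is $\tau\le(p^2-1)(p+z)$ with $\phi(\tau+p+z)=\phi(\tau)$. Then, for $\tau+p\le\tau'\le\tau+p+z$, the sets $F(X)=F_{\tau'}(X)$ do not depend on $\tau'$, and they all have the same positive size.

Let $\Gamma$ be the hop graph of these last $z$ cells, and think of $X$ as a set of tokens on $\Gamma$. Suppose that one of these cells has a hop from $T\in X$ to $T'\notin X$. By (S1), sliding the token from $T$ to $T'$ maps $F(X)$ injectively into $F(X-T+T')$. As the sizes agree, this map is a bijection. Hence the sets $F$ are preserved when a token slides along an edge of $\Gamma$ to a free vertex, *in either direction*.

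Now put the tokens on a set $X$ of $p$ leaves of the spanning tree. Using a spare leaf, we can exchange any two tokens by slides. So $F(X)$ is invariant under all permutations of $X$, and thus contains all $p(p-1)$ ordered pairs. Since the sizes agree, every $F(Y)$ contains all ordered pairs of distinct tracks of $Y$. This proves the claim.

In particular, we can bring $P_a$ and $P_{a'}$ to the two tracks of a hop of the following cell, and keep all rows in place in that cell. The hop then leads from $P_a$ to $P_{a'}$ and has no inner vertex on a row. Do this for
$$(a,a')=(1,2),(2,3),\dots,(p-1,p),(p,p-1),\dots,(2,1),$$
and go through this list $3k$ times. In each half of the list, join the successive hops along the rows. This gives the $6k$ columns of a fence. ∎

### 8.2 Closing the grid

*Proof of Theorem 1.4.* Let $w=2p+6kp\,(p^2(p+z)+1)=O(k^{12})$, and note that $w\ge2p(2\mu+7)$. Take a $w$-closed corridor and an external return of order $p$. By Lemma 8.2, there is a fence in the corridor without its first $p$ and last $p$ cells. Using (S2) in these cells, extend its rows so that they start at the ends of the return paths and end at their starts. The return then joins the end of each row $P_y$ to the start of $P_{\pi(y)}$, for some permutation $\pi$ of $[p]$.

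Since $p>(2k-1)^2$, the Erdős–Szekeres Theorem [5] gives indices $y_1<\dots<y_{2k}$ on which $\pi$ is monotone. Let $x_1<\dots<x_{2k}$ be their images, in increasing order.

We construct disjoint paths $P'_1,\dots,P'_{2k}$, where $P'_i$ leads from the start of $P_{x_i}$ to the end of $P_{y_i}$. Each $P'_i$ follows $P_{x_i}$ past the first $2k$ columns. The paths then change rows one at a time, each along the column of the appropriate direction among the next two. We first move those with $y_i>x_i$, in decreasing order of $i$, and then those with $y_i<x_i$, in increasing order of $i$. When $P'_i$ moves, no other path is on a row with index between $x_i$ and $y_i$, inclusive. So the paths are disjoint.

The return joins the end of $P'_i$ to the start of $P'_i$ for every $i$, or to the start of $P'_{2k+1-i}$ for every $i$. In both cases, $P'_1,\dots,P'_k$ lie on $k$ distinct disjoint cycles.

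For $j\le2k$, keep the part of $Q_j$ between the rows $P_{x_1}$ and $P_{x_k}$. This part meets each of the $k$ cycles in a path, and it visits them in increasing order for odd $j$ and in decreasing order for even $j$. Each cycle meets these $2k$ parts in the order of $j$. In the union of the cycles and these parts, an arc common to a cycle and a part is the only arc leaving its tail. Contracting all such arcs gives a subdivision of $G_k$, and further butterfly contractions give $G_k$. ∎

## 9 Proof of the main theorem

*Proof of Theorem 1.1.* Given $k$, take $w=O(k^{12})$ from Theorem 1.4, and then $m=O(w^{50})$ from Theorem 1.3. Let $f(k)=O(m^{23\,222})$ be the threshold of Theorem 1.2. A digraph of directed treewidth at least $f(k)$ contains an $m$-good corridor, hence a $w$-closed corridor, and hence $G_k$ as a butterfly minor. The exponent is $12\cdot50\cdot23\,222=13\,933\,200$. ∎
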